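# Intersection D-modules along free divisors: a short proof by counting multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calderón Moreno and Narváez Macarro described the intersection D-module of an integrable logarithmic connection along a locally quasi-homogeneous free divisor as the image of an explicit map. We give a short proof of their theorem and of the comparison theorem behind it, with the same bounds. The D-modules induced by the twists of the connection all have the same characteristic cycle, so it suffices to prove that the maps between them are surjective. No Rees algebra or annihilator of $f^s$ is needed.

## 1. Introduction

### The theorem

Let $X$ be a complex manifold of dimension $n$, let $D\subset X$ be a reduced divisor, and let $j:U=X\setminus D\to X$ be the inclusion. Write $\mathcal O$ for the holomorphic functions and $\mathscr D$ for the differential operators.

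We assume throughout that $D$ is *free*: the sheaf $\Theta=\mathrm{Der}(\log D)$ of vector fields preserving the ideal of $D$ is locally free. The divisor is *locally quasi-homogeneous* if at each of its points it has a reduced equation that is weighted homogeneous, with strictly positive weights, in suitable coordinates centred at that point.

Let $\mathscr V=\mathscr D(\log D)$ be the ring of operators preserving every $\mathcal O(mD)$, $m\in\mathbb Z$. An *integrable logarithmic connection* (ILC) is a left $\mathscr V$-module $E$ that is locally free of finite rank over $\mathcal O$. Its dual $E^*$ and its twists $E(kD)$ are again ILCs. Put
$$M(E)=\mathscr D\otimes_{\mathscr V}E,\qquad M_k=M(E(kD)).$$
Inclusions of twists induce maps $M_l\to M_k$ for $l\le k$. We write
$$\varrho_{k,k'}:M_{1-k'}\to M_k,\qquad\qquad \rho_k:M_k\to E(*D),\quad P\otimes e\mapsto Pe.$$

Let $f$ be a reduced equation of $D$ at $p\in D$. The Bernstein–Sato polynomial $b_{E,p}$, which exists by [K78], is the monic polynomial of least degree with
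$$b_{E,p}(s)\,E_pf^s\subset \mathscr D_p[s]\,(E_pf^{s+1}).\tag{1}$$
Let $\kappa(E)\in\mathbb Z\cup\{\pm\infty\}$ be the infimum of the integer roots of all the $b_{E,p}$.

**Theorem** ([CN06, Theorems 1.5 and 1.6]). *Let $D$ be a locally quasi-homogeneous free divisor, $E$ an ILC, and $L$ its local system of horizontal sections on $U$. Let $k\ge-\kappa(E)$ be an integer.*

*(a) The natural map $\mathscr D\otimes^{\mathbf L}_{\mathscr V}E(kD)\to E(*D)$ is an isomorphism in the derived category.*

*(b) For every integer $k'\ge-\kappa(E^*)$ with $1-k'\le k$, there is a canonical isomorphism of perverse sheaves*
$$\mathrm{DR}(\operatorname{Im}\varrho_{k,k'})\simeq \mathrm{IC}_X(L)=j_{!*}L.$$

As in [CN06], shifts are normalised so that local systems in degree $0$ are perverse.

### Previous results

The only proof of the full theorem that I know is that of Calderón Moreno and Narváez Macarro [CN06], [CN09, §4]. It has five steps.

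1. The divisor is Koszul free [CN02a].
2. Its Jacobian ideal is of linear type, meaning that its symmetric and Rees algebras agree [CN02b].
3. Hence $\mathscr D[s]\otimes_{\mathscr V[s]}E[s]f^s\simeq\mathscr D[s](Ef^s)$ [CN09, §3].
4. Specialising at $s=-k$ gives (a) [CN09, §3].
5. The duality theorem of [CN05], together with the compatibility of DR with duality, gives (b).

That proof covers all free divisors of linear Jacobian type. Narváez Macarro later characterised these divisors by a regular sequence condition [N15].

Other proofs are known for related special cases. For the trivial connection, the logarithmic comparison theorem is due to Castro-Jiménez, Narváez Macarro and Mond [CNM96], and has a short proof in [CN09, §2]. Bath and Saito [BS22, Theorem 2] treat the rank one connections $\mathcal Of^\alpha$, also for some non-free divisors. Wu and Zhou [WZ19] treat large twists of general lattices along normal crossing divisors.

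### What is new

The new contribution is the proof. Steps 2–4 are replaced by two observations:

* All the $M_k$ have the same characteristic cycle, so a surjection between two of them is bijective.
* Locally, the cokernels of the maps $M_{k-1}\to M_k$ are the modules $Q/(s+k)Q$ for a single module $Q$ of finite length. So almost all of them vanish.

Step 1 gets a direct proof without induction. From step 5 we need only a non-canonical isomorphism of stalks, obtained by transposing one matrix. None of the five steps is assumed.

Some ingredients are borrowed. The filtered Spencer argument in Lemma 2 comes from [C99, CN05]. Reading the dual from the last Spencer matrix follows Castro-Jiménez and Ucha [CU02]. Lemma 3 is modelled on Kashiwara's use of $\mathscr D[s]f^s/\mathscr D[s]f^{s+1}$ in [K76], and its dimension estimate is a geometric form of the strong Koszul condition of [GS10, N15].

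Section 5, which is not needed for the theorem, shows that (b) holds locally for *every* free divisor when $k,k'\gg0$. This question was raised in [CN06, Remark 1.7].

## 2. Background

We use three general facts about D-modules. For the first two see [K03].

**(F1) Characteristic cycles.** A coherent $\mathscr D$-module $N$ is holonomic if the support of $\operatorname{gr}N$ in $T^*X$, for a good filtration, has dimension at most $n$. The cycle of $\operatorname{gr}N$ is then independent of the filtration, additive in exact sequences, and zero only if $N=0$. The same holds for stalks. Thus holonomic stalks have finite length, and a surjection between two with the same cycle is bijective.

**(F2) Duality.** The contravariant functor $\mathbb DN=\mathcal Ext^n_{\mathscr D}(N,\mathscr D)$ is exact on holonomic modules, and $\mathbb DN$ is holonomic with the same support as $N$. In local coordinates we make $\mathbb DN$ a left module by transposition. This anti-automorphism of $\mathscr D$ fixes functions and sends a vector field $\delta$ to $-\delta-\operatorname{div}\delta$.

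**(F3) Riemann–Hilbert.** The functor DR is an equivalence from regular holonomic modules to perverse sheaves [K84, M84]. A meromorphic connection with logarithmic poles, such as $E(*D)$, is regular holonomic, and $\mathrm{DR}\,E(*D)\simeq Rj_*L$ canonically [D70], [M04, Cor. 4.3-14].

Let $I\subset E(*D)$ be the submodule corresponding to $j_{!*}L=\operatorname{Im}(j_!L\to Rj_*L)$. By adjunction, $j_!L$ has no nonzero map to a perverse sheaf supported on $D$. Therefore
$$I\text{ is the smallest coherent }\mathscr D\text{-submodule of }E(*D)\text{ that agrees with it on }U.\tag{2}$$

**The ring $\mathscr V$.** Let $\delta_1,\dots,\delta_n$ be a local basis of $\Theta$, with principal symbols $\sigma_1,\dots,\sigma_n$. Then, as in [S80, C99],
$$\delta_1\wedge\dots\wedge\delta_n=f\,\partial_1\wedge\dots\wedge\partial_n,\qquad \operatorname{gr}\mathscr V=\mathcal O[\sigma_1,\dots,\sigma_n],\tag{3}$$
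where $f$ is a reduced equation of $D$. Both statements are clear in coordinates away from $\operatorname{Sing}D$. They extend across this set, which has codimension at least two, by Hartogs' theorem. The second says that $\mathscr V$ is the enveloping algebra of $\Theta$.

An operator $P$ of order $m$ satisfies $Pf^m\in\mathscr V$. So in $\mathscr D\otimes_{\mathscr V}E(*D)$ we have $P\otimes e=Pf^m\otimes f^{-m}e=1\otimes Pe$. Hence the $\rho_k$ induce an isomorphism
$$\varinjlim_k M_k=\mathscr D\otimes_{\mathscr V}E(*D)\xrightarrow{\ \sim\ }E(*D).\tag{4}$$

## 3. Three lemmas

In Sections 3 and 4, $D$ is locally quasi-homogeneous. Let $\Theta(q)\subset T_qX$ be the space of values at $q$ of logarithmic vector fields. Put
$$\Lambda=\{(q,\xi)\in T^*X:\ \xi|_{\Theta(q)}=0\}.$$
Locally, $\Lambda$ is the zero set of $\sigma_1,\dots,\sigma_n$.

**Lemma 1.**

*(i) If $f$ is a reduced equation of $D$ at $p\in D$, there is a germ of vector field $\chi_p$ that vanishes at $p$ and satisfies $\chi_p(f)=f$.*

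*(ii) $\dim\Lambda\le n$.*

*Proof.* Take coordinates centred at $p\in D$ and a reduced equation $h$ with $\chi(h)=h$, where $\chi=\sum w_ix_i\partial_i$ and all $w_i>0$.

(i) Write $f=uh$. Then $\chi(f)=(1+\chi(u)/u)f$. The factor equals $1$ at $p$, so we may divide $\chi$ by it.

(ii) The sets $Z_d=\{q:\dim\Theta(q)=d\}$ are locally closed and analytic. The fibres of $\Lambda$ over $Z_d$ have dimension $n-d$. So it suffices to show $\dim_pZ_d\le d$ for $p\in Z_d$. We may assume $d<n$, so that $p\in D$.

In the coordinates above, choose a coordinate subspace $W\subset\mathbb C^n$ complementary to $\Theta(p)$. For $q$ near $p$, the projection $\Theta(q)\to\mathbb C^n/W\simeq\mathbb C^d$ is still onto. If $q\in W\setminus\{p\}$, its kernel contains $\chi(q)\ne0$, so $\dim\Theta(q)>d$. Thus $p$ is isolated in $Z_d\cap W$, and $\dim_pZ_d\le\operatorname{codim}W=d$. ∎

For the rest of this section, fix $p\in D$ and take stalks at $p$. Choose $\delta_i$ and $f$ as in (3), and write $\delta_i(f)=\alpha_if$.

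**Lemma 2.** *Let $F$ be an ILC of rank $r$.*

*(i) $\mathscr D\otimes^{\mathbf L}_{\mathscr V}F\simeq M(F)$. This module is holonomic, and its characteristic cycle depends on $F$ only through $r$.*

*(ii) $\mathbb DM(F)\simeq M(F^*(D))$.*

*Proof.* (i) For $\mathscr A=\mathscr V$ or $\mathscr D$, consider the Spencer complex $\mathrm{Sp}_{\mathscr A}=\mathscr A\otimes_{\mathcal O}\bigwedge^\bullet\Theta\otimes_{\mathcal O}F$ of free left $\mathscr A$-modules. For $\theta=\theta_1\wedge\dots\wedge\theta_m$, its differential is
$$
\begin{aligned}
d(P\otimes\theta\otimes e)={}&\sum_i(-1)^{i-1}\bigl(P\theta_i\otimes\hat\theta_i\otimes e-P\otimes\hat\theta_i\otimes\theta_ie\bigr)\\
&+\sum_{i<l}(-1)^{i+l}P\otimes[\theta_i,\theta_l]\wedge\hat\theta_{il}\otimes e.
\end{aligned}
$$
Here $\hat\theta_i$ and $\hat\theta_{il}$ denote $\theta$ with the indicated factors omitted. Its zeroth homology is $\mathscr A\otimes_{\mathscr V}F$.

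Filter the complex by $\operatorname{ord}P+m$. The graded complex is $r$ copies of the Koszul complex of $\sigma_1,\dots,\sigma_n$ over $\operatorname{gr}\mathscr A$.

This sequence is regular in $\operatorname{gr}\mathscr V$ by (3). It is regular in $\mathcal O_{T^*X,(p,0)}$ because its zero set has codimension $n$, by Lemma 1(ii). Taking homogeneous parts in $\xi$ shows that it is regular in $\operatorname{gr}\mathscr D=\mathcal O[\xi]$.

In both cases, then, the graded complex has homology only in degree $0$. The filtration is exhaustive and bounded below. So $\mathrm{Sp}_{\mathscr A}$ also has homology only in degree $0$, and $\operatorname{gr}H_0=H_0\operatorname{gr}$. Thus $\mathrm{Sp}_{\mathscr V}$ resolves $F$, the complex $\mathrm{Sp}_{\mathscr D}=\mathscr D\otimes_{\mathscr V}\mathrm{Sp}_{\mathscr V}$ resolves $M(F)$, and
$$\operatorname{gr}M(F)\simeq\bigl(\mathcal O[\xi]/(\sigma_1,\dots,\sigma_n)\bigr)^r.$$
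This proves (i).

(ii) Choose a basis of $F$, written as a column $e$, with $\delta_ie=A_ie$. The first differential of $\mathrm{Sp}_{\mathscr D}$ gives
$$M(F)=\mathscr D^{1\times r}\Big/\sum_i\mathscr D^{1\times r}(\delta_i-A_i).\tag{5}$$
Write $[\delta_i,\delta_l]=\sum_m c_{il}^m\delta_m$ and $\tau_i=\sum_lc_{il}^l$. For $\theta=\delta_1\wedge\dots\wedge\delta_n$, the bracket terms in $d$ add up to $\sum_i(-1)^i\tau_i\hat\theta_i$. So the last differential is right multiplication by the row of blocks $(-1)^{i-1}(\delta_i-\tau_i-A_i)$. Hence
$$\operatorname{Ext}^n_{\mathscr D}(M(F),\mathscr D)=\mathscr D^{r\times1}\Big/\sum_i(\delta_i-\tau_i-A_i)\,\mathscr D^{r\times1}.$$

Taking the Lie derivative along $\delta_i$ of the first identity in (3) gives $\tau_i=\alpha_i-\operatorname{div}\delta_i$. The transpose of $\delta_i-\tau_i-A_i$ is therefore $-(\delta_i+\alpha_i+A_i^{\mathsf T})$. On the other hand, $\delta_i$ acts on the basis $f^{-1}e^*$ of $F^*(D)$ by the matrix $-\alpha_i-A_i^{\mathsf T}$. So transposition yields exactly the presentation (5) of $M(F^*(D))$. ∎

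**Lemma 3.** *At $p$, the map $M_{k-1}\to M_k$ is surjective for all but finitely many $k\in\mathbb Z$.*

*Proof.* The space $E[s]f^s$ is a $\mathscr V[s]$-module, with
$$\delta(ef^s)=\Bigl(\delta e+s\,\frac{\delta(f)}f\,e\Bigr)f^s\qquad(\delta\in\Theta).\tag{6}$$
Define the $\mathscr D[s]$-module
$$Q=\mathscr D\otimes_{\mathscr V}\bigl(E[s]f^s/E[s]f^{s+1}\bigr).$$
By right exactness of the tensor product,
$$Q/(s+k)Q=\mathscr D\otimes_{\mathscr V}(f^{-k}E/f^{1-k}E)=\operatorname{coker}(M_{k-1}\to M_k).$$

We claim that $Q$ is holonomic over $\mathscr D$. Let $Q_0\subset Q$ be the image of $1\otimes Ef^s$, a finitely generated $\mathcal O$-module. Formula (6) for $\delta=\chi_p$ gives $sQ_0\subset\mathscr DQ_0$. Hence $Q=\mathscr DQ_0$, and the $\mathscr D_{\le m}Q_0$ form a good filtration.

The fields $\eta_i=\delta_i-\alpha_i\chi_p$ kill $f$, so they preserve $Q_0$ by (6). Also $fQ_0=0$. Thus $\operatorname{gr}Q$ is killed by $f$ and by the symbols of the $\eta_i$.

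Near $p$, the $\eta_i$ generate the sheaf of all fields killing $f$, since such a field $\sum a_i\delta_i$ has $\sum a_i\alpha_i=0$. At a nearby point $q\in D$, any logarithmic field $\delta$ has the same value as $\delta-(\delta(f)/f)\chi_q$, which kills $f$. So the $\eta_i(q)$ span $\Theta(q)$. The support of $\operatorname{gr}Q$ therefore lies in $\Lambda$, and Lemma 1(ii) proves the claim.

In particular, $Q$ has finite length $\ell$ over $\mathscr D$. For every finite set $S\subset\mathbb Z$, the Chinese remainder theorem in $\mathbb C[s]$ shows that
$$Q\longrightarrow\bigoplus_{k\in S}Q/(s+k)Q$$
is onto. So at most $\ell$ of the cokernels are nonzero. ∎

## 4. Proof of the theorem

**(a)** Off $D$ we have $\mathscr V=\mathscr D$ and there is nothing to prove. Take stalks at $p\in D$. By Lemma 2(i), it suffices to show that $\rho_k$ is bijective.

All the $M_m$ have the same characteristic cycle, by Lemma 2(i). For large $m$, the maps $M_m\to M_{m+1}$ are surjective by Lemma 3, hence bijective by (F1). So (4) gives $M_m\simeq E(*D)$ for large $m$. Consequently $E(*D)$ has the same characteristic cycle as $M_k$.

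For an integer $m>k$ we have $-m<\kappa(E)$, so $b_{E,p}(-m)\ne0$. Setting $s=-m$ in (1) gives $f^{-m}E\subset\mathscr D(f^{1-m}E)$. By induction, $f^{-k}E$ generates $E(*D)$. Thus $\rho_k$ is surjective, and by (F1) it is bijective.

**(b)** By (a), $\rho_k$ identifies $\operatorname{Im}\varrho_{k,k'}$ with $N=\operatorname{Im}\rho_{1-k'}\subset E(*D)$. By (2), $N$ contains $I$, and $T=N/I$ is a holonomic quotient of $M_{1-k'}$ supported on $D$.

At each $p\in D$, apply (F2), Lemma 2(ii), and part (a) for $E^*$. We obtain
$$(\mathbb DT)_p\hookrightarrow(\mathbb DM_{1-k'})_p\simeq M(E^*(k'D))_p\simeq E^*(*D)_p.$$
Since $\mathbb DT$ is coherent and supported on $D$, each element on the left is killed by a power of $f$. The module on the right has no $f$-torsion. So $\mathbb DT=0$, and hence $T=0$.

The canonical map $\rho_k$ therefore restricts to an isomorphism $\operatorname{Im}\varrho_{k,k'}\to I$. Since $\mathrm{DR}(I)=j_{!*}L$, this proves (b). ∎

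**Remark.** Quasi-homogeneity was used only to prove Lemma 1. The proof thus applies unchanged to every free divisor satisfying its two conclusions, that is, to every strongly Euler homogeneous Koszul free divisor. Free divisors of linear Jacobian type have both properties [N15, §1]. So the extension in [CN06, Remark 2.6] and [CN09] is covered too.

## 5. A complement for arbitrary free divisors

**Proposition.** *Let $D$ be any free divisor and $E$ an ILC. Every point of $X$ has a neighbourhood on which $\mathrm{DR}(\operatorname{Im}\varrho_{k,k'})\simeq\mathrm{IC}_X(L)$ for all sufficiently large $k$ and $k'$.*

*Proof.* Statements (2), (4) and (5) hold for any free divisor. In particular, the $M_m$ are coherent. We shrink the neighbourhood as needed.

Since $E(*D)/I$ is supported on $D$, we have $E(-aD)\subset I$ for some $a$. By (2), $\operatorname{Im}\rho_m=I$ for all $m\le-a$. This much is classical; compare [WZ19].

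The kernel of $\rho_{-a}$ is locally finitely generated. By (4), it maps to zero in some $M_c$ with $c\ge-a$.

Now let $k\ge c$ and $k'\ge a+1$. The map $\varrho_{k,k'}$ factors through $M_{-a}\to M_c$, so it kills $\ker\rho_{1-k'}$. Hence $\rho_k$ maps $\operatorname{Im}\varrho_{k,k'}$ isomorphically onto $\operatorname{Im}\rho_{1-k'}=I$. ∎

Unlike the theorem, this proposition gives no explicit bounds on $k$ and $k'$.

## References

[BS22] D. Bath, M. Saito, *Twisted logarithmic complexes of positively weighted homogeneous divisors*, arXiv:2203.11716.

[C99] F. J. Calderón Moreno, *Logarithmic differential operators and logarithmic de Rham complexes relative to a free divisor*, Ann. Sci. École Norm. Sup. 32 (1999), 701–714.

[CN02a] F. J. Calderón Moreno, L. Narváez Macarro, *Locally quasi-homogeneous free divisors are Koszul free*, Proc. Steklov Inst. Math. 238 (2002).

[CN02b] F. J. Calderón Moreno, L. Narváez Macarro, *The module $\mathcal Df^s$ for locally quasi-homogeneous free divisors*, Compositio Math. 134 (2002), 59–74.

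[CN05] F. J. Calderón Moreno, L. Narváez Macarro, *Dualité et comparaison pour les complexes de de Rham logarithmiques par rapport aux diviseurs libres*, Ann. Inst. Fourier 55 (2005), 47–75.

[CN06] F. J. Calderón Moreno, L. Narváez Macarro, *Algebraic computation of some intersection D-modules*, Mathematical Software – ICMS 2006, Springer. Numbering follows arXiv:math/0604287.

[CN09] F. J. Calderón Moreno, L. Narváez Macarro, *On the logarithmic comparison theorem for integrable logarithmic connections*, Proc. London Math. Soc. 98 (2009); arXiv:math/0603003.

[CNM96] F. J. Castro-Jiménez, L. Narváez Macarro, D. Mond, *Cohomology of the complement of a free divisor*, Trans. Amer. Math. Soc. 348 (1996), 3037–3049.

[CU02] F. J. Castro-Jiménez, J. M. Ucha, *Free divisors and duality for $\mathcal D$-modules*, Proc. Steklov Inst. Math. 238 (2002); arXiv:math/0103085.

[D70] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, Springer, 1970.

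[GS10] M. Granger, M. Schulze, *On the symmetry of b-functions of linear free divisors*, Publ. RIMS 46 (2010); arXiv:0807.0560.

[K76] M. Kashiwara, *B-functions and holonomic systems*, Invent. Math. 38 (1976).

[K78] M. Kashiwara, *On the holonomic systems of linear differential equations II*, Invent. Math. 49 (1978).

[K84] M. Kashiwara, *The Riemann–Hilbert problem for holonomic systems*, Publ. RIMS 20 (1984).

[K03] M. Kashiwara, *D-modules and Microlocal Calculus*, Amer. Math. Soc., 2003.

[M84] Z. Mebkhout, *Une équivalence de catégories* and *Une autre équivalence de catégories*, Compositio Math. 51 (1984).

[M04] Z. Mebkhout, *Le théorème de positivité, le théorème de comparaison et le théorème d'existence de Riemann*, Sémin. Congr. 8, Soc. Math. France, 2004.

[N15] L. Narváez Macarro, *A duality approach to the symmetry of Bernstein–Sato polynomials of free divisors*, Adv. Math. 281 (2015); arXiv:1201.3594.

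[S80] K. Saito, *Theory of logarithmic differential forms and logarithmic vector fields*, J. Fac. Sci. Univ. Tokyo 27 (1980).

[WZ19] L. Wu, P. Zhou, *Log D-modules and index theorems*, arXiv:1904.09276.
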